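# A short proof of first-order convergence of the tamed Milstein scheme for interacting particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Reisinger, Ren and Stockinger proved that the drift-tamed Milstein scheme for a mean-field particle system has strong order one in every $L^p$, uniformly in time and in the number of particles. We give a short proof that needs no preliminary moment bound uniform in the step size. We stop each particle when its own error, or the average error, reaches one. An elementary inequality then controls the influence of the stopped particles and removes the stopping. The proof also shows that second derivatives and boundedness of the coefficients in the measure argument are unnecessary.

## 1. The theorem

Let $b:\mathbb R^d\times\mathcal P_2(\mathbb R^d)\to\mathbb R^d$ and $\sigma:\mathbb R^d\times\mathcal P_2(\mathbb R^d)\to\mathbb R^{d\times m}$. We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\mathbb W_2$ for the Wasserstein distance, and $|\mu|=(\int|z|^2\mu(dz))^{1/2}$. Fix $T>0$. For $M\in\mathbb N$ put $\delta=T/M$ and $\underline t=\delta\lfloor t/\delta\rfloor$.

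We assume that there are $L>0$ and $\alpha\ge1$ such that the following hold for all arguments and all $M$.

**(H1)** The coefficients satisfy
$$
\begin{aligned}
\langle z-z',b(z,\mu)-b(z',\mu)\rangle&\le L|z-z'|^2,\\
|b(z,\mu)-b(z',\mu')|&\le L(1+|z|+|z'|)^\alpha|z-z'|+L\,\mathbb W_2(\mu,\mu'),\\
|\sigma(z,\mu)-\sigma(z',\mu')|&\le L|z-z'|+L\,\mathbb W_2(\mu,\mu').
\end{aligned}
$$

**(H2)** Each $f\in\{b,\sigma\}$ has a space derivative $\nabla f$ and a Lions derivative $D^Lf$, and
$$
\begin{aligned}
&|\nabla f(z,\mu)-\nabla f(z',\mu')|+|D^Lf(z,\mu)(v)-D^Lf(z',\mu')(v')|\\
&\quad\le L\big(1+|z|+|z'|+|v|+|v'|+|\mu|+|\mu'|\big)^\alpha\big(|z-z'|+|v-v'|+\mathbb W_2(\mu,\mu')\big).
\end{aligned}
$$

**(H3)** The tamed drift $b_\delta$ is measurable, and
$$
|b_\delta(z,\mu)|\le L/\delta,\qquad |b_\delta(z,\mu)-b(z,\mu)|\le L\delta(1+|z|+|\mu|)^\alpha .
$$

For a configuration $x=(x^1,\dots,x^N)\in(\mathbb R^d)^N$, let $\mu_x$ be its empirical measure. Put $f^i(x)=f(x^i,\mu_x)$ for $f\in\{b,b_\delta,\sigma\}$. For $f\in\{b,\sigma\}$, the function $f^i$ is $C^1$, with ordinary derivative
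$$
Df^i(x)h=\nabla f(x^i,\mu_x)h^i+\frac1N\sum_{j=1}^N D^Lf(x^i,\mu_x)(x^j)\,h^j. \tag{1}
$$
This is the standard formula for empirical projections [3, Proposition 5.35]. It comes from restricting the lift of $f$ to random variables that are constant on each of $N$ disjoint events of probability $1/N$. We use nothing else about Lions derivatives.

Let $W=(W^1,\dots,W^N)$ be a standard $mN$-dimensional Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $X_0^1,\dots,X_0^N$ be $\mathcal F_0$-measurable, with a fixed common law that has all moments. The particle system is
$$
dX^i_t=b^i(X_t)\,dt+\sigma^i(X_t)\,dW^i_t .
$$
As an SDE in $\mathbb R^{dN}$, it has a continuous one-sided Lipschitz drift and a Lipschitz diffusion coefficient. It therefore has a unique global strong solution [11, Theorem 3.1.1].

The tamed Milstein scheme starts from $Y_0=X_0$ and is given by
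$$
dY^i_t=b^i_\delta(Y_{\underline t})\,dt+S^i_t\,dW^i_t, \tag{2}
$$
where
$$
S^i_t=\sigma^i(Y_{\underline t})+D\sigma^i(Y_{\underline t})\,\xi_t,\qquad
\xi^j_t=\sigma^j(Y_{\underline t})(W^j_t-W^j_{\underline t}).
$$
By (1), this is exactly the continuous-time scheme of [1], including its Lions-derivative term.

**Theorem.** *Assume (H1)–(H3). For every $p\ge1$ there is a constant $C$, independent of $M$ and $N$, such that*
$$
\max_{1\le i\le N}\ \mathbb E\sup_{0\le t\le T}|X^i_t-Y^i_t|^p\le C\delta^p .
$$

This contains the main theorem of [1] (Theorem 2.5 in the arXiv version). Up to the values of the constants, (H1) is their $(\mathbf A^1_b)$ and $(\mathbf A^1_\sigma)$, and (H2) follows from their $(\mathbf A^3_b)$ and $(\mathbf A^3_\sigma)$. Their taming
$$
b_\delta=\frac{b}{1+\delta|b|}
$$
satisfies $|b_\delta|\le1/\delta$ and $|b_\delta-b|\le\delta|b|^2$. Since $b$ grows polynomially, (H3) holds after enlarging $L$ and $\alpha$. Their second taming, $b/(1+\delta|b|^2)$, is covered too: it is bounded by $\delta^{-1/2}$ and differs from $b$ by at most $\delta|b|^3$.

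## 2. Earlier proofs and what is new

The proof of Bao, Reisinger, Ren and Stockinger [1] has two parts. They first bound the moments of $Y$ uniformly in $\delta$. For this they extend the pathwise dominating processes of Hutzenthaler, Jentzen and Kloeden [6], using exponential moments of Lévy areas. They then expand the diffusion residual into nine terms and the drift increment into eleven by Itô's formula. The leading drift terms require a further six-term expansion of the error.

The closest other results concern different schemes.

- Kumar and Neelima [9] replace Itô's formula for the coefficients by a first-order Taylor estimate. They use a stronger taming and bound $\sup_t\mathbb E|X^i_t-Y^i_t|^2$.
- Kumar, Neelima, Reisinger and Stockinger [10] extend this approach to common noise and superlinear diffusion coefficients.
- Zhu, Zhao and Gan [12] treat a general class of tamings, including $F\mapsto F/(1+\delta|F|)$. They allow superlinear diffusion and do not assume boundedness in the measure. Their schemes also tame the diffusion and both Milstein corrections, and they bound $\sup_t\mathbb E|X^i_t-Y^i_t|^p$.

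Each of these works first proves moment stability of its scheme and then carries out a separate error analysis. The present proof is simpler in two respects.

1. **There is no moment-stability argument.** The only a priori moment bound on $Y$ is the trivial one, of order $1/\delta$. Until the error reaches one, $Y$ inherits the moments of $X$. Stopping the whole system at the first large individual error would cost a factor $N$, so we stop the particles separately. Inequality (7) below makes this work uniformly in $N$ and is the main new ingredient.
2. **The error is never expanded over a time step.** Only one residual is of order $\delta^{1/2}$, and its time integral is of order $\delta$. We subtract that integral from the error before applying Gronwall's lemma.

The result is also stronger than that of [1], because it drops the second-order conditions $(\mathbf A^2_b)$, $(\mathbf A^2_\sigma)$ and the boundedness conditions $(\mathbf A^4_b)$, $(\mathbf A^4_\sigma)$. In particular it covers Examples 1, 2, 4 and 5 of [1] with the taming $b/(1+\delta|b|)$. The authors note that these examples lie outside their theorem.

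Several ingredients are known. The Taylor estimate in Lemma 1 follows [9]. Localizing numerical schemes by stopping times is classical; see Gyöngy [4] and, recently, Johnston [7]. Offsetting a crude bound by a very small probability is an idea that Hutzenthaler and Jentzen [5] use to prove moment bounds. Measuring a residual through its partial sums is the idea behind the stochastic Spijker norm; see Kruse [8] and, for the related stability analysis of particle systems, Biswas et al. [2]. We use no theorem from these papers. The tools below are Itô's formula for $|\cdot|^2$, Gronwall's lemma, and the Burkholder–Davis–Gundy (BDG) inequality in continuous and discrete time.

## 3. Notation and three routine estimates

Constants $C$ never depend on $M$, $N$, the particle index or the time $t\in[0,T]$. Let $\|\cdot\|_p$ be the $L^p(\Omega)$ norm, and let $V^*_t=\sup_{s\le t}|V_s|$. For an $N$-tuple $x$ and $q\ge1$ put
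$$
|x|_q=\Big(\frac1N\sum_j|x^j|^q\Big)^{1/q},\qquad [x]_{i,q}=|x^i|+|x|_q .
$$
Both norms increase with $q$, and $\mathbb W_2(\mu_x,\mu_y)\le|x-y|_2$. All polynomial factors will be bounded by the weight
$$
P_i(x)=(1+[x]_{i,k})^{\alpha+1},\qquad k=4(\alpha+1).
$$
For a random $N$-tuple $V$ and $p\ge q$, the triangle inequality in $L^{p/q}$ gives
$$
\big\||V|_q\big\|_p\le\Big(\frac1N\sum_j\|V^j\|_p^q\Big)^{1/q}\le\max_j\|V^j\|_p. \tag{3}
$$

We write $V=O(\delta^a)$ if, **for every** $p<\infty$, we have $\|V\|_p\le C_p\delta^a$ uniformly in $M$, $N$, the particle index and time. By Hölder's inequality, $O(\delta^a)O(\delta^{a'})=O(\delta^{a+a'})$. By (3), if $V^j=O(\delta^a)$, then $[V]_{i,q}=O(\delta^a)$ for each fixed $q$.

**Lemma 1.** *Let $x,y$ be configurations, $h=x-y$, and $f\in\{b,\sigma\}$. Then:*

(a) $\langle h^i,b^i(x)-b^i(y)\rangle\le L[h]_{i,2}^2$.

(b) $|\sigma^i(x)-\sigma^i(y)|\le L[h]_{i,2}$ *and* $|D\sigma^i(y)h|\le L[h]_{i,2}$.

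(c) $|b^i(x)-b^i(y)|\le C(P_i(x)+P_i(y))[h]_{i,2}$ *and* $|Db^i(y)h|\le CP_i(y)[h]_{i,2}$.

(d) $|f^i(x)-f^i(y)-Df^i(y)h|\le C(P_i(x)+P_i(y))[h]_{i,4}^2$.

*Proof.* Parts (a)–(c) follow from (H1), with the derivative bounds obtained from difference quotients. For (d), put
$$
w_j=(1+[x]_{i,2}+[y]_{i,2}+|x^j|+|y^j|)^\alpha .
$$
By (1), (H2) and Cauchy–Schwarz, for $0\le\theta\le1$,
$$
|(Df^i(y+\theta h)-Df^i(y))h|\le\frac CN\sum_j w_j\big(|h^i|+|h^j|+|h|_2\big)^2\le C|w|_2\,[h]_{i,4}^2 .
$$
Since $2\alpha\le k$, we have $|w|_2\le C(P_i(x)+P_i(y))$. Integrate over $\theta$. ∎

**Lemma 2.** *Let $p\ge2$, $a\ge0$ and $dU^i_t=\beta^i_t\,dt+\gamma^i_t\,dW^i_t$. Assume that $u(t)=\max_i\|U^{i*}_t\|_p$ is finite on $[0,T]$. Suppose that measurable processes $g^i$, not necessarily adapted, satisfy*
$$
\langle U^i_t,\beta^i_t\rangle\le(g^i_t)^2,\qquad|\gamma^i_t|\le g^i_t,\qquad\|g^i_t\|_p\le K(a+u(t)).
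$$
*Then $u(T)\le C(a+u(0))$, where $C$ depends only on $p$, $K$ and $T$.*

*Proof.* By Itô's formula,
$$
|U^i_t|^2\le|U^i_0|^2+3\int_0^t(g^i_s)^2ds+2\int_0^t\langle U^i_s,\gamma^i_s\,dW^i_s\rangle .
$$
The stochastic integral has quadratic variation at most $(U^{i*}_t)^2\int_0^t(g^i_s)^2ds$. Also,
$$
\Big\|\int_0^t(g^i_s)^2ds\Big\|_{p/2}\le A(t):=K^2\int_0^t(a+u(s))^2ds .
$$
Take suprema in time and then $L^{p/2}$ norms. BDG and Cauchy–Schwarz give
$$
u(t)^2\le u(0)^2+3A(t)+c_p\,u(t)A(t)^{1/2}.
$$
Hence $u(t)^2\le2u(0)^2+(6+c_p^2)A(t)$, and Gronwall's lemma applies. ∎

By (2), the increment of the scheme is $Y_t-Y_{\underline t}=\xi_t+\eta_t$, where
$$
\eta^j_t=(t-\underline t)\,b^j_\delta(Y_{\underline t})+\int_{\underline t}^t\big(D\sigma^j(Y_{\underline t})\xi_s\big)\,dW^j_s .
$$

**Lemma 3.** *We have*
$$
[\xi_t]_{i,4}=P_i(Y_{\underline t})\,O(\delta^{1/2}),\qquad[\eta_t]_{i,4}=P_i(Y_{\underline t})\,O(\delta), \tag{4}
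$$
$$
X^{i*}_T=O(1),\qquad Y^{i*}_T=O(\delta^{-1}). \tag{5}
$$

*Proof.* Let $p\ge4$. Condition on $\mathcal F_{\underline t}$, so that $y=Y_{\underline t}$ is fixed, and write $\|\cdot\|'_p$ for the conditional norm. Put $\ell_j=1+[y]_{j,2}$, and note that $|\ell|_2\le2\ell_j$ for every $j$. By (H1) and (H3),
$$
|\sigma^j(y)|\le C\ell_j,\qquad|b^j_\delta(y)|\le C\ell_j^{\alpha+1}.
$$
For $s\in[\underline t,t]$ we obtain in turn
$$
\|\xi^j_s\|'_p\le C\ell_j\delta^{1/2},\qquad
\|D\sigma^j(y)\xi_s\|'_p\le C\ell_j\delta^{1/2},\qquad
\|\eta^j_t\|'_p\le C\ell_j^{\alpha+1}\delta .
$$
The first bound is a Gaussian moment. The second follows from the first by Lemma 1(b) and (3), and the third follows from the second by BDG. By the choice of $k$,
$$
[\ell]_{i,4}\le[\ell^{\alpha+1}]_{i,4}=\ell_i^{\alpha+1}+|\ell|_k^{\alpha+1}\le CP_i(y).
$$
Apply (3) again, divide by $P_i(y)$ and remove the conditioning. This proves (4).

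The same bounds give $\|S^i_t\|_p\le C(1+\max_j\|Y^j_{\underline t}\|_p)$. By induction over the time steps, $\|Y^{i*}_T\|_p$ is therefore finite. Lemma 2 with $g^i=|Y^i|+L/\delta+|S^i|$ and $a=1/\delta$ gives the bound for $Y$.

For $X$, stop all particles when $\max_j|X^j_t-X^j_0|$ first reaches $n$. By Lemma 1(a),(b) with $y=0$, Lemma 2 applies to the stopped process with $g^i=C(1+[X]_{i,2})$ and $a=1$. Let $n\to\infty$. ∎

## 4. Proof of the theorem

Let $Z=X-Y$. We must show that $Z^{i*}_T=O(\delta)$.

### Step 1. Stop the error

Define
$$
\rho=T\wedge\inf\{t:|Z_t|_k\ge1\},\qquad
\tau_i=\rho\wedge\inf\{t:|Z^i_t|\ge1\},\qquad
\bar Z^i_t=Z^i_{t\wedge\tau_i}.
$$
The processes $X$ and $Y$ themselves are not modified. Since $Z$ is continuous and $Z_0=0$, we have $[Z_t]_{i,k}\le2$ for $t\le\tau_i$. The bound on $X$ in (5) therefore gives
$$
Q_i:=\sup_{t\le\tau_i}\big(P_i(X_t)+P_i(Y_t)\big)=O(1). \tag{6}
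$$

Let $t\le\rho$. Either $t\le\tau_j$, so that $Z^j_t=\bar Z^j_t$, or $\tau_j<t\le\rho$, so that $|\bar Z^j_t|=1$. In both cases
$$
|Z^j_t|\le|\bar Z^j_t|+|Z^j_t|\,|\bar Z^j_t|^2\qquad(t\le\rho). \tag{7}
$$
Here $|\bar Z^j_t|\le1$ and $|Z_t|_4\le|Z_t|_k\le1$. Hölder's inequality in $j$ yields
$$
|Z_t|_2\le|\bar Z_t|_2+|Z_t|_4|\bar Z_t|_4\le2|\bar Z_t|_4 .
$$
Consequently
$$
[Z_t]_{i,2}\le2[\bar Z_t]_{i,4}\qquad(t\le\tau_i). \tag{8}
$$
Thus the stopped errors control the whole interaction, including the contribution of particles that are past their stopping times.

### Step 2. Estimate the residuals

Put
$$
\begin{aligned}
G^i_t&=\mathbf 1_{\{\underline t<\tau_i\}}\,Db^i(Y_{\underline t})\xi_t,\\
e^i_t&=\mathbf 1_{\{t<\tau_i\}}\big(b^i(Y_t)-b^i_\delta(Y_{\underline t})-G^i_t\big),\\
\tilde e^i_t&=\mathbf 1_{\{t<\tau_i\}}\big(\sigma^i(Y_t)-S^i_t\big).
\end{aligned}
$$
Before $\tau_i$, each of $e^i_t$ and $\tilde e^i_t$ is a Taylor remainder as in Lemma 1(d), with $h=\xi_t+\eta_t$, plus the term $Df^i(Y_{\underline t})\eta_t$. In addition, $e^i_t$ contains the taming error $(b^i-b^i_\delta)(Y_{\underline t})$. By Lemma 1, (H3), (4) and (6),
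$$
|e^i_t|+|\tilde e^i_t|\le C\,\mathbf 1_{\{t<\tau_i\}}\,Q_i\big([\xi_t+\eta_t]_{i,4}^2+[\eta_t]_{i,4}+\delta\big)=O(\delta). \tag{9}
$$

Lemma 1(c), (4) and (6) also give $G^i_t=O(\delta^{1/2})$. We claim that its integral $R^i_t=\int_0^tG^i_s\,ds$ satisfies
$$
R^{i*}_T=O(\delta). \tag{10}
$$
Indeed, $G^i_s$ is an $\mathcal F_{\underline s}$-measurable linear map applied to $W_s-W_{\underline s}$. So $\mathbb E[G^i_s\mid\mathcal F_{\underline s}]=0$, and $(R^i_{n\delta})_{n\le M}$ is a martingale. During the $n$th step, $R^i$ moves by at most
$$
I_n=\int_{n\delta}^{(n+1)\delta}|G^i_s|\,ds=O(\delta^{3/2}).
$$
Hence $R^{i*}_T\le\max_n|R^i_{n\delta}|+(\sum_nI_n^2)^{1/2}$. For $p\ge2$, the discrete BDG inequality gives
$$
\|R^{i*}_T\|_p\le C\Big\|\Big(\sum_nI_n^2\Big)^{1/2}\Big\|_p\le C\Big(\sum_n\|I_n\|_p^2\Big)^{1/2}\le C(M\delta^3)^{1/2}\le C\delta ,
$$
which proves (10).

### Step 3. Bound the stopped error

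Let $U^i_t=\bar Z^i_t-R^i_{t\wedge\tau_i}$. Then $U^i_0=0$ and $dU^i_t=\beta^i_t\,dt+\gamma^i_t\,dW^i_t$. The coefficients vanish for $t\ge\tau_i$, and for $t<\tau_i$ they are
$$
\beta^i_t=b^i(X_t)-b^i(Y_t)+e^i_t,\qquad\gamma^i_t=\sigma^i(X_t)-\sigma^i(Y_t)+\tilde e^i_t .
$$
For such $t$ we have $U^i_t=Z^i_t-R^i_t$, so Lemma 1(a)–(c) gives
$$
\begin{aligned}
\langle U^i_t,\beta^i_t\rangle&\le L[Z_t]_{i,2}^2+CQ_i|R^i_t|\,[Z_t]_{i,2}+|U^i_t|\,|e^i_t|,\\
|\gamma^i_t|&\le L[Z_t]_{i,2}+|\tilde e^i_t|.
\end{aligned}
$$
By (8), the first two inequalities required in Lemma 2 hold with
$$
g^i_t=C\big(|U^i_t|+[\bar Z_t]_{i,4}+Q_iR^{i*}_T+|e^i_t|+|\tilde e^i_t|\big).
$$

Fix $p\ge4$ and let $u(t)=\max_j\|U^{j*}_t\|_p$. This is finite because $|U^j_t|\le1+R^{j*}_T$. By (3) and (10), the first two terms of $g^i_t$ have $L^p$ norm at most $C(u(t)+\delta)$. The other three are $O(\delta)$ by (6), (9) and (10). Lemma 2 with $a=\delta$ gives $u(T)\le C\delta$. Since $p\ge4$ was arbitrary, adding back $R^i$ gives
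$$
\bar Z^{i*}_T=O(\delta). \tag{11}
$$

### Step 4. Remove the stopping

By (5), $Z^{j*}_T=O(\delta^{-1})$. Take the supremum over $t\le\rho$ in (7) and use (11):
$$
Z^{j*}_\rho\le\bar Z^{j*}_T+Z^{j*}_T\,(\bar Z^{j*}_T)^2=O(\delta)+O(\delta^{-1})\,O(\delta^2)=O(\delta).
$$
In particular, $|Z_\rho|_k=O(\delta)$ by (3). Finally, either $\rho=T$ or $|Z_\rho|_k=1$. Therefore
$$
Z^{i*}_T\le Z^{i*}_\rho+Z^{i*}_T\,|Z_\rho|_k^2=O(\delta)+O(\delta^{-1})\,O(\delta^2)=O(\delta).
$$
This proves the theorem. ∎

The moment bound with which [1] begins (their Lemma 2.4) is now a corollary, with the supremum inside the expectation: $Y^{i*}_T\le X^{i*}_T+Z^{i*}_T=O(1)$.
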